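\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\EE}{\mathrm E^{\otimes2}}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbb L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Arm}{\mathsf{Arm}}
\newcommand{\Fast}{\mathsf{Fast}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\begin{document}

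\title[The Harris exponent for self-avoiding paths]{The Harris exponent for loop-erased walks and $\theta$-polymers in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider undirected self-avoiding paths in an i.i.d.\ random potential of small strength $\beta$. For a path of fractal dimension $D>d/2$ in $\R^d$, the Harris criterion predicts a gap of order $\beta^{2D/(2D-d)}$ between the annealed and quenched free energies. We prove this prediction, with matching upper and lower bounds, under three hypotheses on the path without disorder. We verify them for the \emph{planar loop-erased random walk}, where the gap has order $\beta^5$, and for the \emph{$\theta$-polymer} given by the percolation exploration path, where it has order $\beta^{7/3}$. We also find the correlation length created by the disorder, and we show that the free energy is independent of the law of the disorder to leading order. The main ingredients are a self-improvement of first moment bounds on intersections to exponential moments, and reverse hypercontractivity applied to the chaos expansion of the partition function.
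\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much free energy does a self-avoiding polymer lose when a weak random potential is frozen instead of averaged? A scaling argument that goes back to Harris \cite{H74} gives the answer as an explicit power of the disorder strength. This has been confirmed for directed polymers and pinning models, where the environment is explored in a fixed order. To our knowledge, matching bounds were not available for any undirected self-avoiding model. Here we obtain them for two classical planar ones, as consequences of a general theorem.

This section describes the problem and the method informally. The general results are stated in Section~\ref{s:general} and the applications in Section~\ref{s:models}. Sections~\ref{s:inter} to~\ref{s:perc} contain the proofs. We write $|x|$ for the supremum norm and $\#B$ for cardinality. The letters $c,C$ denote positive constants, which may change from line to line and depend only on the model and on the law of the disorder. We write $f\asymp g$ if $cg\le f\le Cg$.

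\subsection{Self-avoiding paths in a random environment}

Let $\gamma=(\gamma_i)_{i\ge0}$ be a random self-avoiding lattice path started at the origin, with law $\P$. Let $(\omega_x)$ be i.i.d.\ variables indexed by the lattice, independent of $\gamma$, with law $\bP$, such that
\begin{equation}\label{e:omega}
\bE[\omega_x]=0,\qquad \bE[\omega_x^2]=1,\qquad
\lambda(t):=\log\bE[e^{t\omega_x}]<\infty\quad\text{for small }|t|.
\end{equation}
The \emph{partition function} is
\begin{equation}\label{e:Z}
Z_{n,\beta}:=\E\Big[\prod_{i=1}^nW_{\gamma_i}\Big],\qquad W_x:=e^{\beta\omega_x-\lambda(\beta)},
\end{equation}
and the \emph{polymer measure} has density $Z_{n,\beta}^{-1}\prod_{i=1}^nW_{\gamma_i}$ with respect to $\P$. Self-avoidance gives $\bE[Z_{n,\beta}]=1$. Hence $-\frac1n\log Z_{n,\beta}$ measures the gap between the annealed and quenched free energies.

To guess its size, write $\gamma[1,n]:=\{\gamma_1,\dots,\gamma_n\}$ and expand \eqref{e:Z} as a polynomial chaos, as in \cite{CSZ17}:
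\begin{equation}\label{e:chaos}
Z_{n,\beta}=\sum_{B}\P\big(B\subseteq\gamma[1,n]\big)\prod_{x\in B}(W_x-1).
\end{equation}
If $\gamma'$ is an independent copy of $\gamma$, orthogonality gives
\[
\bE[Z_{n,\beta}^2]=\EE\big[(1+\Var W_0)^{I_n}\big],\qquad I_n:=\#\big(\gamma[1,n]\cap\gamma'[1,n]\big).
\]
Suppose that $n$ steps of $\gamma$ have diameter about $n^{1/D}$. Then $I_n$ should have order $n^2/n^{d/D}=n^\alpha$, where
\[
\alpha:=2-\frac dD
\]
is the specific heat exponent. When $\alpha>0$, the disorder is felt after $\beta^{-2/\alpha}$ steps. If each stretch of this length costs a constant, we arrive at the prediction
\begin{equation}\label{e:pred}
-\frac1n\log Z_{n,\beta}\asymp\beta^{2/\alpha}\qquad\text{for small fixed $\beta$ and large $n$}.
\end{equation}
We call $2/\alpha$ the \emph{Harris exponent}. See Le Doussal and Machta \cite{LM91} for the physical picture for self-avoiding walks.

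\subsection{Strategy and results}

Our main result, Theorem~\ref{t:main}, proves \eqref{e:pred} under hypotheses that involve only $\P$. It gives the order of $-\bE[\log Z_{n,\beta}]$ for every $n$. Theorem~\ref{t:mass} gives the \emph{correlation length}, that is, the distance over which the point-to-boundary partition function decays by a constant factor. For our two models the results read as follows.
\[
\begin{array}{l|c|c|c}
 & D & \text{free energy gap} & \text{correlation length}\\ \hline
\text{loop-erased random walk} & 5/4 & \beta^{5} & \beta^{-4}\\
\theta\text{-polymer} & 7/4 & \beta^{7/3} & \beta^{-4/3}
\end{array}
\]
Theorem~\ref{t:univ} shows that a change in the law of the disorder alters $\bE[\log Z_{n,\beta}]$ by a factor $1+O(\beta)$, uniformly in $n$.

The harder half of \eqref{e:pred} is the lower bound on $Z_{n,\beta}$. An undirected path returns to regions it has already visited, so $Z_{n,\beta}$ does not split into independent pieces. Nor is the future of $\gamma$ well behaved uniformly in its past, which may confine it to a narrow corridor. We proceed in two steps, neither of which uses a Markov property.
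\begin{enumerate}
\item In the expansion \eqref{e:chaos}, weakening the disorder amounts to applying a noise operator. Reverse hypercontractivity then bounds $\bE[1/Z_{n,\beta}]$ by a second moment at stronger disorder, that is, by an exponential moment of $I_n$.
\item We bound this exponential moment sharply, starting from a one-point estimate. Each point of $\gamma$ carries a local arm event, and such events decouple at a distance. An induction on scales shows that a first moment bound on their number implies an exponential moment bound of the same order.
\end{enumerate}
The upper bound on $Z_{n,\beta}$ comes from a change of measure on the cubes visited by $\gamma$. Universality follows from a Lindeberg replacement, whose error is controlled by the two steps above.

\subsection{Discussion and open problems}\label{s:disc}

\par\medskip\noindent\textbf{1. (Directed models).}
For the directed polymer in dimension $1+1$, Lacoin \cite{L10} obtained the order $\beta^4$ for Gaussian disorder, and Nakashima \cite{N19} found the leading constant. For pinning models, the order of the critical point shift was found in \cite{AZ09,DGLT09}, and its universality was proved in \cite{CTT17}. The window where $\beta^2n^\alpha$ has order one is described, for a general class of disordered systems, in \cite{CSZ17}. Our concern is the regime where $\beta$ is fixed and $n\to\infty$.

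\par\medskip\noindent\textbf{2. (Undirected models).}
The closest earlier result is due to Lacoin \cite{L14}. He proved that the quenched and annealed connective constants of the planar self-avoiding walk differ for any amount of dilution. That result does not determine the order of the difference.

\par\medskip\noindent\textbf{3. (Techniques).}
The combination of fractional moments, coarse graining and change of measure is taken from \cite{DGLT09,L10,L14}. For Gaussian disorder, lower bounds on the free energy by two-replica quantities are due to Toninelli \cite{T08}, and negative moments can also be bounded by the second moment, see \cite[Proposition~2.4]{CNZ26}. Lemma~\ref{l:neg} plays this role for general disorder. It rests on the inequality of Mossel, Oleszkiewicz and Sen \cite{MOS13}. For the Lindeberg method applied to disordered systems, see \cite{CH06,CSZ17}.

\par\medskip\noindent\textbf{4. (What is not proved).}
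We do not treat the uniform self-avoiding walk. In the plane it should have $D=4/3$, a value recently announced for the honeycomb lattice \cite{O26}, so \eqref{e:pred} predicts $\beta^4$. We do not know how to verify our hypotheses for it. Our weights are strictly positive, which excludes dilution. Finally, we bound the lower and upper limits of $\frac1n\log Z_{n,\beta}$, but we do not prove that they coincide.

\section{From local estimates to the Harris exponent}\label{s:general}

\subsection{Paths, cubes and animals}

Let $\bL\subset\R^d$ contain $0$ and have at most $\kappa$ points in each unit cube. Let $\gamma$ be a random infinite sequence of distinct points of $\bL$, with $\gamma_0=0$ and $|\gamma_{i+1}-\gamma_i|\le1$. Set $\tau_R:=\min\{i:|\gamma_i|\ge R\}$.

For real $r\ge1$, an \emph{$r$-cube} is a set $r(z+[0,1)^d)$ with $z\in\Z^d$. Its \emph{colour} is $z$ modulo $8$. There are $q:=8^d$ colours, and distinct cubes of one colour are at distance at least $7r$.

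Two cubes are neighbours if their closures meet. An \emph{animal} is a finite connected set of $r$-cubes that includes the cube of the origin. We identify it with the union of its cubes. There are at most $e^{c_dm}$ animals with $m$ cubes. The $r$-cubes visited by $\gamma_0,\dots,\gamma_n$ form an animal, and we denote their number by $N_r(n)$.

\subsection{Hypotheses}

Fix $D\in(d/2,d]$ and set
\[
a:=2D-d,\qquad \alpha:=\frac aD\in(0,1],\qquad \Psi(u):=\max\{u,u^{1/\alpha}\}.
\]

\begin{assumption}\label{a:main}
On the probability space of $\gamma$ there are events $\Arm(x,r)$ and $\Fast(Q,\eps)$, indexed by $x\in\bL$, $r\ge1$, $r$-cubes $Q$ and $\eps\in(0,1)$, such that the following hold for some $C_0\ge1$.
\begin{enumerate}
\item[(H1)] \emph{(One-point bound.)} The event $\Arm(x,r)$ decreases with $r$, and it occurs whenever $x\in\gamma$ and $|x|\ge r$. For every $r$-cube $Q$,
\[
\sum_{x\in Q\cap\bL}\P(\Arm(x,r))^2\le C_0r^a.
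\]
\item[(H2)] \emph{(No fast crossings.)} For an $r$-cube $Q$, the event $\Fast(Q,\eps)$ occurs whenever $\gamma_i\in Q$ and $|\gamma_j-\gamma_i|\ge r$ for some $i<j\le i+\eps r^D$. Moreover,
\[
p(\eps):=\sup_{r,Q}\P(\Fast(Q,\eps))\longrightarrow0\qquad\text{as }\eps\downarrow0.
\]
\item[(H3)] \emph{(Decoupling.)} Let $Q_1,\dots,Q_k$ be distinct $r$-cubes of one colour. Let $U_i$ be a non-negative, non-decreasing function of the indicators of $\Fast(Q_i,\eps)$ and of $\Arm(x,r)$, $x\in Q_i\cap\bL$. Then
\[
\E\Big[\prod_{i=1}^kU_i\Big]\le\prod_{i=1}^k\big(C_0\,\E[U_i]\big).
\]
\end{enumerate}
\end{assumption}

\subsection{Main results}

The disorder always satisfies \eqref{e:omega}.

\begin{theorem}[Harris exponent]\label{t:main}
Under Assumption~\ref{a:main} there is $\beta_0>0$ such that, for all $\beta\in(0,\beta_0]$ and $n\ge1$,
\begin{equation}\label{e:main}
\bE\big[Z_{n,\beta}^{1/2}\big]\le e^{-c\Psi(\beta^2n^\alpha)},\qquad
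\bE\big[Z_{n,\beta}^{-1}\big]\le e^{C\Psi(\beta^2n^\alpha)}.
\end{equation}
Consequently,
\begin{equation}\label{e:mean}
-\bE[\log Z_{n,\beta}]\asymp\max\{\beta^2n^\alpha,\ \beta^{2/\alpha}n\},
\end{equation}
and, $\bP$-almost surely,
\begin{equation}\label{e:as}
-C\beta^{2/\alpha}\le\liminf_{n\to\infty}\frac{\log Z_{n,\beta}}n
\le\limsup_{n\to\infty}\frac{\log Z_{n,\beta}}n\le-c\beta^{2/\alpha}.
\end{equation}
\end{theorem}

\begin{remark}
The series $\sum_ne^{hn}Z_{n,\beta}$ has annealed critical point $h=0$. By \eqref{e:as}, its quenched critical point has order $\beta^{2/\alpha}$.
\end{remark}

Next we consider the point-to-boundary partition function
\[
\cZ_{R,\beta}:=\E\Big[\prod_{i=1}^{\tau_R}W_{\gamma_i}\Big],
\]
which also has mean one. Here we need the path to be able to follow a tube:
\begin{enumerate}
\item[(H4)] $\P\big(N_r(\tau_R)\le C_0R/r\big)\ge e^{-C_0R/r}$ for all $R\ge r\ge C_0$.
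\end{enumerate}

\begin{theorem}[Correlation length]\label{t:mass}
Assume \textup{(H1)--(H4)} and set $\xi:=\beta^{-2/a}$. For all small $\beta>0$ and all $R\ge C\xi$,
\[
\bE\big[\cZ_{R,\beta}^{1/2}\big]\le e^{-cR/\xi},\qquad
\bE\big[\cZ_{R,\beta}^{-1}\big]\le e^{CR/\xi}.
\]
In particular, $-\bE[\log\cZ_{R,\beta}]\asymp R/\xi$.
\end{theorem}

Let $\langle\cdot\rangle$ denote the average over two independent samples of the polymer measure in the same environment. The \emph{overlap} is $O_{n,\beta}:=\bE\langle I_n\rangle$.

\begin{theorem}[Universality]\label{t:univ}
Under Assumption~\ref{a:main}, for all small $\beta>0$ and all $n\ge1$,
\begin{equation}\label{e:overlap}
O_{n,\beta}\le C\beta^{-2}\Psi(\beta^2n^\alpha).
\end{equation}
If $\widetilde Z_{n,\beta}$ is defined with another disorder law satisfying \eqref{e:omega}, then for small $\beta>0$
\begin{equation}\label{e:univ}
\sup_{n\ge1}\bigg|\frac{\bE[\log\widetilde Z_{n,\beta}]}{\bE[\log Z_{n,\beta}]}-1\bigg|\le C\beta,
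\end{equation}
where $C$ depends on both laws.
\end{theorem}

\begin{remark}
For Gaussian disorder, integration by parts gives $-\bE[\log Z_{n,\beta}]=\int_0^\beta sO_{n,s}\,ds$. By \eqref{e:mean}, the bound \eqref{e:overlap} is therefore sharp on average over the disorder strength.
\end{remark}

\section{Two planar polymers}\label{s:models}

\subsection{Loop-erased random walk}

Run a simple random walk on $\Z^2$ from the origin until it leaves a large disc, and erase its loops in chronological order. As the radius grows, the resulting path converges in law to the \emph{infinite loop-erased random walk} $\gamma$.

\begin{theorem}[Disordered loop-erased walk]\label{t:lerw}
The infinite loop-erased random walk on $\Z^2$ satisfies \textup{(H1)--(H4)} with $D=5/4$. Hence, for small $\beta$, all $n\ge1$ and all $R\ge C\beta^{-4}$,
\[
-\bE[\log Z_{n,\beta}]\asymp\max\{\beta^2n^{2/5},\beta^5n\},\qquad
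-\bE[\log\cZ_{R,\beta}]\asymp\beta^4R.
\]
The almost sure bounds \eqref{e:as} hold with exponent $5$, and \eqref{e:univ} holds.
\end{theorem}

\subsection{The $\theta$-polymer}

Tile the upper half-plane by horizontal rows of regular hexagons with unit sides. Place the origin at the upper end of an edge that separates two hexagons of the bottom row. Paint the bottom row black to the left of this edge and white to its right. Paint all other hexagons black or white by independent fair coins. The \emph{exploration path} $\gamma$ starts at the origin and follows the edges that separate black from white.

The path $\gamma$ is an infinite self-avoiding walk on the honeycomb lattice. An admissible initial segment has probability $2^{-h}$, where $h$ is the number of randomly painted hexagons bordering it. This weight is a short-range self-attraction, and $\gamma$ is a standard model of a planar polymer at its collapse point, or $\theta$-point \cite{DS87}. The potential $\omega$ sits on the vertices and is independent of the painting.

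\begin{theorem}[Disordered $\theta$-polymer]\label{t:perc}
The exploration path satisfies \textup{(H1)--(H4)} with $D=7/4$. Hence, for small $\beta$, all $n\ge1$ and all $R\ge C\beta^{-4/3}$,
\[
-\bE[\log Z_{n,\beta}]\asymp\max\{\beta^2n^{6/7},\beta^{7/3}n\},\qquad
-\bE[\log\cZ_{R,\beta}]\asymp\beta^{4/3}R.
\]
The almost sure bounds \eqref{e:as} hold with exponent $7/3$, and \eqref{e:univ} holds.
\end{theorem}

\section{Proof of the intersection estimates}\label{s:inter}

There is no disorder in this section. We work under Assumption~\ref{a:main} and prove the following bound.

\begin{proposition}\label{p:inter}
There is $t_0>0$ such that, for all $t\in(0,t_0]$ and $n\ge1$,
\[
\EE[e^{tI_n}]\le e^{C\Psi(tn^\alpha)}.
\]
\end{proposition}

We first control the number of cubes visited by the path.

\begin{lemma}[Covering]\label{l:cover}
For every $b>0$ there is $A\ge1$ such that
\[
\P(N_r(n)\ge m)\le e^{-bm}
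\]
for all $r\ge1$, $n\ge0$ and all integers $m\ge A(1+nr^{-D})$.
\end{lemma}

\begin{proof}
Let $\eps$ be small and $A:=2q/\eps$. If $N_r(n)\ge m$, the first $m$ visited cubes form an animal, and at least $m/q$ of them share a colour. List these as $Q_1,\dots,Q_k$, in the order of their first visiting times $t_1<\dots<t_k\le n$.

If $i<k$ and $\Fast(Q_i,\eps)$ fails, then $t_{i+1}-t_i>\eps r^D$ by (H2). So $\Fast(Q_i,\eps)$ fails for at most $1+n/(\eps r^D)\le m/(2q)$ indices, and it holds for at least $m/(2q)$ of them. We sum over the animal and over its subsets, and apply (H3):
\[
\P(N_r(n)\ge m)\le e^{c_dm}\,2^m\big(C_0p(\eps)\big)^{m/(2q)}.
\]
This is at most $e^{-bm}$ if $\eps$ is small enough.
\end{proof}

Take two independent copies of the model. For an $r$-cube $Q$, let $X_r(Q)$ be the number of $x\in Q\cap\bL$ for which $\Arm(x,r)$ occurs in both copies. By (H1), $\EE[X_r(Q)]\le C_0r^a$. The next lemma upgrades this to an exponential moment.

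\begin{lemma}[Self-improvement]\label{l:self}
There are an integer $K\ge2$ and a number $s>0$ such that, for every $r\in\cK:=\{1,K,K^2,\dots\}$ and every $r$-cube $Q$,
\[
\EE\big[e^{Y_r(Q)}\big]\le e,\qquad\text{where}\quad Y_r(Q):=sr^{-a}X_r(Q).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.}
We claim that, for any set $\cA$ of $m$ distinct $r$-cubes and any $\delta>0$,
\begin{equation}\label{e:dec}
\EE\Big[\exp\Big(\frac\delta q\sum_{Q\in\cA}Y_r(Q)\Big)\Big]
\le\exp\Big(C_0^2\,m\,\sup_Q\EE\big[e^{\delta Y_r(Q)}-1\big]\Big).
\end{equation}
Set $U_Q:=e^{\delta Y_r(Q)}-1\ge0$. By convexity, the left side is at most the average over the $q$ colours of $\EE[\prod(1+U_Q)]$, where the product runs over the cubes of $\cA$ with that colour. Expand the product. To each term apply (H3) in the first copy and then in the second. This is allowed because $U_Q$ remains non-decreasing in the second copy after the first is averaged out. Resumming gives the bound $\prod(1+C_0^2\EE[U_Q])$, and \eqref{e:dec} follows.

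\step{2}
Put $\delta:=qK^{-a}$. Since $a>0$, we can choose first $K$ and then $s\le1/\kappa$ so that
\[
\delta\le\tfrac12,\qquad C_0^2K^de^{2-1/\delta}\le\tfrac12,\qquad C_0^3K^ds\le\tfrac12.
\]
The lemma holds for $r=1$, because $X_1(Q)\le\kappa$. Suppose that it holds for $r$. Treating the cases $y\le1/\delta$ and $y>1/\delta$ separately, we see that
\[
e^{\delta y}-1\le2\delta y+e^{y+1-1/\delta}\qquad\text{for all }y\ge0.
\]
We bound the mean of the first term by (H1), and that of the second by the induction hypothesis:
\[
\EE\big[e^{\delta Y_r(Q)}-1\big]\le C_0s+e^{2-1/\delta}.
\]
A $Kr$-cube $Q^*$ is a union of $K^d$ cubes of side $r$, and $\Arm(x,Kr)\subseteq\Arm(x,r)$. Hence $Y_{Kr}(Q^*)\le\frac\delta q\sum_{Q\subset Q^*}Y_r(Q)$. By \eqref{e:dec},
\[
\EE\big[e^{Y_{Kr}(Q^*)}\big]\le\exp\big(C_0^2K^d(C_0s+e^{2-1/\delta})\big)\le e.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:animal}
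There is $s_1>0$ such that, for every $r\in\cK$ and every animal $\cA$ of $m$ cubes of side $r$,
\[
\EE\big[\exp\big(s_1r^{-a}\,\#(\gamma\cap\gamma'\cap\cA)\big)\big]\le e^{Cm}.
\]
\end{lemma}

\begin{proof}
By (H1), the number of common points $x\in\cA$ with $|x|\ge r$ is at most $J_1:=\sum_{Q\in\cA}X_r(Q)$. Lemma~\ref{l:self} and \eqref{e:dec} with $\delta=1$ give
\[
\EE\big[\exp(sq^{-1}r^{-a}J_1)\big]\le e^{2C_0^2m}.
\]

Let $J_2$ be the number of common points with $|x|<r$. At most $2^d\kappa$ of them have $|x|<1$. For $\rho\in\cK$ with $\rho<r$, those with $\rho\le|x|<K\rho$ are counted by $\sum X_\rho(Q)$, where the sum runs over the $(2K)^d$ cubes of side $\rho$ that cover $(-K\rho,K\rho)^d$. Consider the Orlicz norm
\[
\|X\|:=\inf\{t>0:\EE[e^{|X|/t}]\le e\}.
\]
Lemma~\ref{l:self} says that $\|X_\rho(Q)\|\le\rho^a/s$. Summing the geometric series in $\rho$ gives $\|J_2\|\le Cr^a$. The Cauchy--Schwarz inequality combines the bounds on $J_1$ and $J_2$.
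\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:inter}]
Set $t_0:=s_1/2$ and $u:=tn^\alpha$. Let $r$ be the largest element of $\cK$ with $2t\le s_1r^{-a}$. Then $nr^{-D}\le Cnt^{1/\alpha}=Cu^{1/\alpha}$. We decompose according to the animal visited by $\gamma_0,\dots,\gamma_n$. By Cauchy--Schwarz and Lemma~\ref{l:animal},
\[
\EE[e^{tI_n}]\le\sum_{m\ge1}e^{(c_d+C)m}\,\P(N_r(n)\ge m)^{1/2}.
\]
Lemma~\ref{l:cover} with $b=2(c_d+C+1)$ bounds this sum by $\exp(C'(1+u^{1/\alpha}))$. This proves the claim when $u\ge t_0$.

If $u<t_0$, put $t_1:=t_0n^{-\alpha}>t$. By Jensen's inequality and the case just proved,
\[
\EE[e^{tI_n}]\le\EE[e^{t_1I_n}]^{t/t_1}\le e^{Cu}.\qedhere
\]
\end{proof}

\section{Proof of the moment bounds}\label{s:mom}

In this section we prove Theorems~\ref{t:main} and~\ref{t:mass}. We start with one lemma for each direction.

\subsection{Negative moments}

We only use that the weights are i.i.d., positive, and satisfy
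\begin{equation}\label{e:class}
\bE[W]=1,\qquad \Var W\le2\beta^2,\qquad
\bE\big[W+W^{-1};\,|W-1|>\tfrac1{20}\big]\le\eta:=e^{-c_0/\beta}.
\end{equation}
The weights in \eqref{e:Z} satisfy \eqref{e:class} for some $c_0>0$ and all small $\beta$. Indeed $\Var W=\beta^2+O(\beta^3)$, and $|W-1|>\frac1{20}$ forces $|\omega|\ge c/\beta$.

We recall reverse hypercontractivity \cite{MOS13}. On any finite product probability space, let $T_\rho$ be the Markov operator that keeps each coordinate with probability $\rho$ and resamples it otherwise. Write $\|f\|_p:=\bE[f^p]^{1/p}$. Then, for every positive $f$,
\begin{equation}\label{e:rhc}
\|T_\rho f\|_{p'}\ge\|f\|_p\qquad\text{whenever }p'<p<1\text{ and }\rho\le\frac{1-p}{1-p'}.
\end{equation}
By discretization, this extends to positive continuous functions of finitely many independent variables with compact support.

\begin{lemma}\label{l:neg}
Let $\Gamma$ be a random subset of a finite set, with $\#\Gamma\le n$, and let $\Gamma'$ be an independent copy. Set $Z:=\E[\prod_{x\in\Gamma}W_x]$. If \eqref{e:class} holds and $\beta$ is small enough, depending only on $c_0$, then
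\[
\bE[Z^{-1}]\le e^{4\eta n}\,\EE\big[e^{48\beta^2\#(\Gamma\cap\Gamma')}\big].
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.}
We reduce to bounded weights. Let $G:=[\frac{19}{20},\frac{21}{20}]$. Let $(U_x)$ be i.i.d., independent of $(W_x)$, with the law of $W$ conditioned on $W\in G$. By \eqref{e:class}, their mean $\mu$ satisfies $|\mu-1|\le\eta$. Hence $\widehat W_x:=U_x/\mu$ has mean one, and for small $\beta$
\[
|\widehat W_x-1|\le\tfrac18,\qquad\Var\widehat W_x\le3\beta^2.
\]
Define
\[
(W_x^*,V_x):=\begin{cases}(U_x,\,1)&\text{if }W_x\in G,\\ (W_x,\,W_x/2)&\text{otherwise.}\end{cases}
\]
Then $W_x^*$ has the law of $W_x$, and $W_x^*\ge\mu V_x\widehat W_x$. Moreover, $(V_x)$ is independent of $(\widehat W_x)$, and $\bE[V_x^{-1}]\le1+2\eta$.

Let $Z^*$ and $\widehat Z$ be the partition functions with weights $W^*$ and $\widehat W$. Let $\widehat\E$ be the expectation over $\Gamma$ under the polymer measure with weights $\widehat W$. Jensen's inequality gives
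\[
\frac1{Z^*}\le\frac1{\widehat Z}\;\widehat\E\Big[\prod_{x\in\Gamma}\frac1{\mu V_x}\Big].
\]
Averaging first over $(V_x)$, we get
\[
\bE[Z^{-1}]\le\Big(\frac{1+2\eta}{1-\eta}\Big)^n\bE[\widehat Z^{-1}]\le e^{4\eta n}\,\bE[\widehat Z^{-1}].
\]

\step{2}
Let $F$ be the partition function with weights $1+4(\widehat W_x-1)$, which lie in $[\frac12,\frac32]$. The operator $T_{1/4}$ multiplies the terms of degree $k$ in the chaos expansion by $4^{-k}$, so $T_{1/4}F=\widehat Z$. Applying \eqref{e:rhc} with $p=\frac12$ and $p'=-1$ yields
\[
\bE[\widehat Z^{-1}]\le\bE[F^{1/2}]^{-2}.
\]
By H\"older's inequality, $1=\bE[F]\le\bE[F^{1/2}]^{2/3}\,\bE[F^2]^{1/3}$. Therefore
\[
\bE[\widehat Z^{-1}]\le\bE[F^2]=\EE\big[(1+16\Var\widehat W)^{\#(\Gamma\cap\Gamma')}\big],
\]
which proves the lemma.
\end{proof}

\subsection{Fractional moments}

\begin{lemma}\label{l:frac}
Let $T$ be a finite random time determined by $\gamma$, and set
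\[
Z[m,\ell]:=\E\Big[\prod_{i=1}^TW_{\gamma_i};\ N_r(T)=m,\ T\ge\ell\Big].
\]
There is a constant $C_1$, not depending on $T$, such that for all small $\beta$, all large $r$ and all $m,\ell$,
\[
\bE\big[Z[m,\ell]^{1/2}\big]\le\exp\big(C_1m-\tfrac14\beta\ell r^{-d/2}\big).
\]
\end{lemma}

\begin{proof}
Write $Z[m,\ell]=\sum_\cA Z^\cA$, according to the animal $\cA$ visited up to time $T$. Put $h:=r^{-d/2}$ and
\[
g:=\prod_{x\in\cA\cap\bL}e^{-h\omega_x-\lambda(-h)}.
\]
The product has at most $Cmr^d$ factors, and $\lambda(h)+\lambda(-h)\le Ch^2$. Hence $\bE[g^{-1}]\le e^{Cm}$. Since $\lambda''\ge\frac12$ near zero,
\[
\lambda(\beta-h)-\lambda(\beta)-\lambda(-h)=-\int_0^\beta\!\!\int_{-h}^0\lambda''(s+t)\,dt\,ds\le-\tfrac12\beta h.
\]
Each path that contributes to $Z^\cA$ collects the weights of at least $\ell$ distinct sites, all in $\cA$. So $\bE[gZ^\cA]\le e^{-\beta h\ell/2}$, and by Cauchy--Schwarz
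\[
\bE\big[(Z^\cA)^{1/2}\big]\le\bE[g^{-1}]^{1/2}\,\bE[gZ^\cA]^{1/2}\le e^{Cm-\beta h\ell/4}.
\]
We conclude by summing over the animals, since the square root is subadditive.
\end{proof}

\subsection{Conclusion of the proofs}

Let $A$ be the constant of Lemma~\ref{l:cover} for $b=1$. Define
\begin{equation}\label{e:r}
H:=8A(C_1+2),\qquad r_\beta:=(H/\beta)^{2/a},\qquad\text{so that}\quad\beta r_\beta^{-d/2}=Hr_\beta^{-D}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $Z:=Z_{n,\beta}$ and $u:=\beta^2n^\alpha$.

\step{1}
Apply Lemma~\ref{l:neg} to $\Gamma=\gamma[1,n]$, and Proposition~\ref{p:inter} with $t=48\beta^2$. Since $\eta n\le C\beta^{2/\alpha}n\le C\Psi(u)$ and $\Psi(48u)\le C\Psi(u)$, we obtain the second bound in \eqref{e:main}. This step is valid, with the same constants, for all weights satisfying \eqref{e:class}.

\step{2}
Let $v:=nr_\beta^{-D}=(u/H^2)^{1/\alpha}$, and suppose that $v\ge2$. By Lemma~\ref{l:cover}, the paths with $N_{r_\beta}(n)\ge2Av$ have probability at most $e^{-2v}$. This also bounds the mean of their contribution to $Z$. For the other paths we use Lemma~\ref{l:frac} with $T=\ell=n$. By \eqref{e:r},
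\[
\bE[Z^{1/2}]\le e^{-v}+\sum_{1\le m<2Av}e^{C_1m-Hv/4}
\le e^{-v}+e^{2A(C_1+1)v-Hv/4}\le2e^{-v}\le e^{-v/2}.
\]
This is the first bound in \eqref{e:main} when $v\ge2$.

\step{3}
If $v<2$, then $u$ is bounded, and it suffices to prove that
\begin{equation}\label{e:hell}
1-\bE[Z^{1/2}]\ge\frac{cu}{1+u}.
\end{equation}
Let $r:=n^{1/D}$ and $\Lambda:=\bL\cap[-3Ar,3Ar]^d$. By Lemma~\ref{l:cover}, $\gamma[1,n]\subseteq\Lambda$ with probability at least $\frac12$. Set $S:=r^{-d/2}\sum_{x\in\Lambda}\omega_x$.

The law $Z\,d\bP$ is obtained by sampling $\gamma$ and then tilting the variables on $\gamma[1,n]$. The tilted variables are independent, with mean $\lambda'(\beta)\in[\beta/2,2\beta]$ and variance at most $2$. Since $\beta nr^{-d/2}=\sqrt u$ and $\#\Lambda\le Cr^d$, it follows that
\[
\bE[(Z-1)S]\ge\tfrac14\sqrt u,\qquad\bE[(1+Z)S^2]\le C(1+u).
\]
Writing $Z-1=(Z^{1/2}-1)(Z^{1/2}+1)$ and using Cauchy--Schwarz, we find
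\[
\frac u{16}\le\bE\big[(Z^{1/2}-1)^2\big]\cdot2\,\bE[(1+Z)S^2]\le C\big(1-\bE[Z^{1/2}]\big)(1+u).
\]
This proves \eqref{e:hell}, and hence \eqref{e:main}.

\step{4}
Jensen's inequality gives $-\log\bE[Z^{-1}]\le\bE[\log Z]\le2\log\bE[Z^{1/2}]$, which yields \eqref{e:mean}. Markov's inequality and the Borel--Cantelli lemma turn \eqref{e:main} into \eqref{e:as}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mass}]
\textbf{Step 1.}
Take $r=r_\beta\asymp\xi$ and $T=\tau_R$, and assume that $R/r\ge8A$. Note that $N_r(T)\ge R/r$. For $m\ge R/r$ set $\ell_m:=mr^D/(2A)$. Lemma~\ref{l:cover} gives
\[
\P(N_r(T)=m,\ T<\ell_m)\le\P\big(N_r(\lfloor\ell_m\rfloor)\ge m\big)\le e^{-m}.
\]
Lemma~\ref{l:frac} and \eqref{e:r} give $\bE[Z[m,\ell_m]^{1/2}]\le e^{-2m}$. Therefore
\[
\bE\big[\cZ_{R,\beta}^{1/2}\big]\le\sum_{m\ge R/r}\big(e^{-m/2}+e^{-2m}\big)\le e^{-R/(4r)}.
\]

\step{2}
Now let $r\asymp\xi$ be the largest element of $\cK$ with $48\beta^2\le s_1r^{-a}$. Let $\mathcal T$ be the event in (H4), and let $\Gamma$ be $\gamma[1,\tau_R]$ conditioned on $\mathcal T$. Then $\cZ_{R,\beta}$ is at least $\P(\mathcal T)$ times the partition function of $\Gamma$. Moreover, $\#\Gamma\le Cr^d\cdot R/r$, and $\eta r^d\le C$. Lemma~\ref{l:neg} gives
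\[
\bE\big[\cZ_{R,\beta}^{-1}\big]\le e^{CR/r}\,\P(\mathcal T)^{-3}\sum_\cA\EE\big[e^{48\beta^2\#(\gamma\cap\gamma'\cap\cA)}\big],
\]
where the sum runs over the animals with at most $C_0R/r$ cubes. By (H4) and Lemma~\ref{l:animal}, the right side is at most $e^{C'R/r}$.
\end{proof}

\section{Proof of universality}\label{s:univ}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
Write $\Psi:=\Psi(\beta^2n^\alpha)$.

\step{1}
Consider any weights satisfying \eqref{e:class}, with partition function $Z$. By Jensen's inequality,
\[
\beta^2\langle I_n\rangle\le\log\langle e^{\beta^2I_n}\rangle
=\log\EE\Big[e^{\beta^2I_n}\prod_{i=1}^nW_{\gamma_i}W_{\gamma_i'}\Big]-2\log Z.
\]
We average over the weights and use Jensen's inequality again:
\[
\beta^2\,\bE\langle I_n\rangle\le\log\EE\big[e^{3\beta^2I_n}\big]+2\log\bE[Z^{-1}]\le C\Psi.
\]
The last bound follows from Proposition~\ref{p:inter} and Step~1 of the proof of Theorem~\ref{t:main}. This proves \eqref{e:overlap}, uniformly over the class \eqref{e:class}.

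\step{2}
For $p\in[0,1]$ let $\varphi(p):=\bE[\log(1+p(W-1))]$, with $W$ as in \eqref{e:Z}. Define $\widetilde\varphi$ in the same way from the weights $\widetilde W$ of the second law. We have
\[
\Big|\log(1+y)-y+\frac{y^2}2\Big|\le\frac{|y|^3}{\min\{1,1+y\}},\qquad 1+p(W-1)\ge\min\{1,W\}.
\]
By \eqref{e:omega}, $\Var W=\beta^2+O(\beta^3)$ and $\bE[|W-1|^3/\min\{1,W\}]=O(\beta^3)$. The same holds for $\widetilde W$. Hence
\begin{equation}\label{e:taylor}
|\widetilde\varphi(p)-\varphi(p)|\le C\beta^3p^2.
\end{equation}

\step{3}
For $t\in[0,1]$, let the weight $W_x$ of each site independently have the second law with probability $t$, and the first law otherwise. Denote the expectation by $\bE_t$. These weights satisfy \eqref{e:class}, with $c_0$ independent of $t$. Only finitely many sites matter, so $f(t):=\bE_t[\log Z]$ is a polynomial in $t$.

Let $Z^{(x)}$ be the partition function with $W_x$ replaced by $1$. Let $p_x$ be the probability of $x\in\gamma[1,n]$ under the corresponding polymer measure. Both are independent of $W_x$, and $Z=Z^{(x)}(1+p_x(W_x-1))$. Differentiating the product measure gives
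\[
f'(t)=\sum_x\bE_t\big[\widetilde\varphi(p_x)-\varphi(p_x)\big].
\]
Under the full polymer measure, $x$ is visited with probability
\[
\bar p_x=\frac{p_xW_x}{1+p_x(W_x-1)}\ge p_x\min\{1,W_x\}.
\]
Since $\sum_x\bar p_x^{\,2}=\langle I_n\rangle$, for small $\beta$ we get $\sum_x\bE_t[p_x^2]\le2\,\bE_t\langle I_n\rangle$. By \eqref{e:taylor} and Step~1, $|f'(t)|\le C\beta\Psi$. Integrating over $t$ and dividing by \eqref{e:mean} gives \eqref{e:univ}.
\end{proof}

\section{Proof for the loop-erased random walk}\label{s:lerw}

Let $\mathcal U$ be the uniform spanning tree of $\Z^2$. We use the following known facts.
\begin{enumerate}
\item[(U1)] The tree $\mathcal U$ has one end, and its planar dual is a uniform spanning tree of the dual lattice. The path in $\mathcal U$ from $0$ to infinity is the infinite loop-erased walk $\gamma$. Given $\gamma$, the path from a vertex to $\gamma$ is the loop erasure of a simple random walk stopped on hitting $\gamma$. See \cite{BLPS01} and \cite[Section~2]{BCK17}.
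\item[(U2)] The edges of $\mathcal U$ are negatively associated: $\E[\prod U_i]\le\prod\E[U_i]$ for non-negative increasing functions $U_i$ of disjoint finite sets of edges. This is proved for finite graphs in \cite{FM92}, and it passes to the local limit.
\item[(U3)] Consider a simple random walk from $0$, independent of $\gamma$. The probability that it leaves the disc of radius $r$ without hitting $\gamma$ at a positive time is at most $Cr^{-3/4}$. Indeed, by \cite{BM10} it is at most $Cr^{-2}G(r)$, where $G(r)$ is the mean length of the loop-erased walk up to radius $r$. By \cite{La14}, $G(r)\asymp r^{5/4}$; see \cite[(1.1)]{BCK17}.
\item[(U4)] Consider the event that some path in $\mathcal U$ starts in $[-r,r]^2$ and reaches distance $r$ from its starting point within $\eps r^{5/4}$ steps. Its probability tends to $0$ as $\eps\downarrow0$, uniformly in $r\ge1$. This follows from the comparison of intrinsic and Euclidean distances in \cite[Section~2]{BCK17}. It is also the equicontinuity contained in the tightness result \cite[Theorem~1.1]{BCK17}, combined with \cite[Theorem~2.1(a)]{BCK17}.
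\item[(U5)] Erase the loops of a simple random walk stopped on leaving the disc of radius $4\rho$. Up to the first exit from the disc of radius $\rho$, this path and $\gamma$ have laws that agree up to constant factors \cite[Corollary~4.5]{M09}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:lerw}]
Let $\Arm(x,r)$ be the event that $\mathcal U$ contains two edge-disjoint paths from $x$, each reaching distance $r$ from $x$. Let $\Fast(Q,\eps)$ be the event that some path in $\mathcal U$ starts in the $r$-cube $Q$ and reaches distance $r$ from its starting point within $\eps r^{5/4}$ steps.

\step{1}
Both events are increasing in the edge set of $\mathcal U$. For $x\in Q$, they depend only on edges within distance $r+1$ of $Q$. So (H3) follows from (U2). Hypothesis (H2) follows from (U4) and translation invariance.

\step{2}
We check (H1). If $x\in\gamma$ and $|x|\ge r$, then the parts of $\gamma$ before and after $x$ realize $\Arm(x,r)$.

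Suppose that $\Arm(x,r)$ occurs. Let $e$ be the first edge of the path from $x$ to infinity, and let $F$ be the finite component of $\mathcal U\setminus\{e\}$. One of the two arms lies in $F$, so $F$ reaches distance $r$ from $x$. The duals of the edges leaving $F$ form a cycle around $F$. All edges of this cycle, except the dual of $e$, belong to the dual tree. Thus the path of the dual tree that joins the two ends of the dual of $e$ reaches distance $r$ from $x$.

There are four choices for $e$. By self-duality it is enough to bound the probability that the path in $\mathcal U$ between $0$ and a fixed neighbour $y$ reaches distance $r-1$. This path consists of the branch from $y$ to $\gamma$ and of the branch from $0$ to the ray of $y$. The two branches have the same law up to a reflection. By (U1) and (U3), each reaches distance $r-2$ with probability at most $Cr^{-3/4}$. Hence $\P(\Arm(x,r))\le Cr^{-3/4}$, and
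\[
\sum_{x\in Q\cap\Z^2}\P(\Arm(x,r))^2\le Cr^{2-3/2}=Cr^{2D-2}.
\]

\step{3}
We check (H4). With probability at least $e^{-CR/r}$, a simple random walk stays in $[-r,\infty)\times[-r,r]$ until it leaves the disc of radius $8R$. Its loop erasure then lies in the same strip. By (U5) with $\rho=2R$, the path $\gamma$ stays in this strip up to time $\tau_R$ with probability at least $ce^{-CR/r}$. On this event $N_r(\tau_R)\le CR/r$.

Finally, $a=\frac12$ and $\alpha=\frac25$, so the remaining claims follow from Theorems~\ref{t:main}, \ref{t:mass} and~\ref{t:univ}.
\end{proof}

\section{Proof for the $\theta$-polymer}\label{s:perc}

We use the following known facts about critical site percolation on the triangular lattice.
\begin{enumerate}
\item[(P1)] The Russo--Seymour--Welsh (RSW) and FKG inequalities hold. In the limit of small mesh, a half-annulus with radii $s<t$ is crossed by three disjoint monochromatic arms with probability at most $C(s/t)^2$. See \cite{SW01,No08}.
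\item[(P2)] The probability $\pi(r)$ that a black and a white arm join a fixed neighbourhood of a point to distance $r$ satisfies $\pi(r)\asymp r^{-1/4}$ \cite{DGLZ24}.
\item[(P3)] Consider a disc of radius $\rho$, with one boundary arc of fixed angles painted white and the rest painted black. Rescale space by $\rho$ and the number of steps by $\rho^2\pi(\rho)$. As $\rho\to\infty$, the interface between the ends of the arc converges in law, in the uniform topology, to a continuous curve \cite{HLS22}.
\end{enumerate}

An \emph{interface path} is a self-avoiding path whose edges separate black from white hexagons. A \emph{chord} of a disc is an interface path in the disc that joins two boundary points. Fact (P3) concerns one interface, and we first extend its consequence to all chords.

\begin{lemma}\label{l:chord}
Paint all hexagons of a disc $\Omega$ of radius $\rho$ by independent fair coins. The probability that some chord has a subpath of diameter at least $\rho/4$ with at most $\eps\rho^{7/4}$ steps tends to $0$, as $\rho\to\infty$ and then $\eps\downarrow0$.
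\end{lemma}

\begin{proof}
Fix a small $\delta>0$. We discard the event that some boundary point has three disjoint arms in $\Omega$ from distance $2\delta\rho$ to $\rho/10$, or from distance $2\delta^4\rho$ to $\delta\rho/2$. By (P1) and a union bound, for large $\rho$ this event has probability at most
\[
C(\delta^{-1}\delta^2+\delta^{-4}\delta^6)\le C\delta.
\]
Note that two disjoint interface crossings of such a boundary annulus produce three disjoint arms.

Take a chord of diameter at least $\rho/4$, with ends $x$ and $y$. They are more than $\delta\rho$ apart, since otherwise the initial and final parts of the chord would both cross an annulus of the first kind. Let $\mathcal C$ be the white cluster in $\Omega$ that borders the chord. Suppose that $\mathcal C$ touches $\partial\Omega$ only within distance $\delta^4\rho$ of $x$ and $y$. Then its boundary contains a second chord from near $x$ to near $y$, and both chords cross an annulus of the second kind. This has been excluded. So $\mathcal C$ touches $\partial\Omega$ at a point $w$ farther than $\delta^4\rho$ from $x$ and $y$.

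Divide $\partial\Omega$ into $O(\delta^{-4})$ deterministic arcs of length at most $\delta^4\rho/2$. Paint the arc containing $w$ white and the rest of the boundary black. The white side of the chord is then connected to the white arc, and its black side is connected to the black arc at $x$. So the chord does not lie on a closed loop, and it is part of the interface between the ends of the white arc.

Thus every chord of diameter at least $\rho/4$ lies on one of $O(\delta^{-4})$ interfaces of the type in (P3). By (P2) we have $\rho^2\pi(\rho)\asymp\rho^{7/4}$, and by (P3) these interfaces are equicontinuous in probability. The double upper limit in the lemma is therefore at most $C\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perc}]
Let $\bL$ be the set of vertices of the randomly painted hexagons. Let $\Arm(x,r)$ be the event that an interface path from $x$ reaches distance $r$ from $x$. Let $\Fast(Q,\eps)$ be the event that some interface path starts in the $r$-cube $Q$ and reaches distance $r$ from its starting point within $\eps r^{7/4}$ steps.

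\step{1}
For $x\in Q$, these events depend only on hexagons centred within distance $3r$ of $Q$. So (H3) holds by independence.

Since $\gamma$ is infinite, $x\in\gamma$ implies $\Arm(x,r)$. An interface path has a black arm on one side and a white arm on the other. If $x$ has height $h$, then (P2) gives $\P(\Arm(x,r))\le C\min\{r,1+h\}^{-1/4}$. Hence
\[
\sum_{x\in Q\cap\bL}\P(\Arm(x,r))^2\le Cr^{3/2}+Cr\sum_{0\le h\le r}(1+h)^{-1/2}\le Cr^{3/2},
\]
which is (H1) with $D=7/4$.

\step{2}
We check (H2). A path needs at least $r$ steps to travel distance $r$, so $\Fast(Q,\eps)$ is empty unless $r\ge\eps^{-4/3}$. It is therefore enough to let first $r\to\infty$ and then $\eps\downarrow0$. Fix a small $\delta>0$. Let $\sigma$ be a path realizing $\Fast(Q,\eps)$, stopped when it reaches distance $r$.

Suppose first that $\sigma$ contains a point $x$ of height at least $2\delta r$. There is a deterministic family of $O(\delta^{-2})$ discs of radius $\rho=\delta r$, all above the bottom row, such that any such $x$ is within $\rho/4$ of the centre of one of them. The path $\sigma$ leaves this disc. The interface through $x$ cannot end inside the disc, so $x$ lies on a chord. This chord shares with $\sigma$ a subpath of diameter at least $\rho/4$, which has at most $\eps\delta^{-7/4}\rho^{7/4}$ steps. By Lemma~\ref{l:chord}, the probability of this case vanishes in the double limit, uniformly in $Q$.

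Suppose next that $\sigma$ stays below height $2\delta r$. Then it crosses horizontally one of a bounded number of rectangles of width $r/8$ and height $3\delta r$, each lying strictly on one side of the origin. Along one side of $\sigma$ we find a crossing by hexagons painted differently from the bottom row there. These are all randomly painted hexagons. By RSW and independence, this has probability at most $Ce^{-c/\delta}$. Letting $\delta\downarrow0$ proves (H2).

\step{3}
We check (H4). Consider the event that a black path joins the bottom row to height $2R$ in $[-r,-r/2]\times\R$, and a white path does so in $[r/2,r]\times\R$. By RSW and FKG, it has probability at least $e^{-CR/r}$ for $R\ge r\ge C$. The exploration path cannot cross either of these paths, so it stays between them up to time $\tau_R$. On this event $N_r(\tau_R)\le CR/r$.

Finally, $a=\frac32$ and $\alpha=\frac67$, so the remaining claims follow from Theorems~\ref{t:main}, \ref{t:mass} and~\ref{t:univ}.
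\end{proof}

\end{document}
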